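# Counting Induced Bipartite Subgraphs of $P_5$-Free Graphs in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Finding a largest induced bipartite subgraph, or equivalently a smallest odd cycle transversal, is NP-hard on $P_6$-free graphs. Agrawal et al. solved the problem in polynomial time on $P_5$-free graphs. They asked whether the solutions of a given size can also be *counted* in polynomial, or even quasi-polynomial, time.

We give a polynomial-time counting algorithm, which allows arbitrary vertex weights. For every fixed loopless graph $\Gamma$, we also count the partial $\Gamma$-colorings of a $P_5$-free graph in polynomial time. Both algorithms use an inclusion–exclusion formula with polynomially many terms. Our bound on the number of terms resembles an argument that Behera et al. used for near-cliques in $c$-closed graphs.

## 1 Introduction

Many NP-hard problems ask for a large induced subgraph of a simple kind, and a long line of work studies which forbidden patterns make them tractable. A graph is *$F$-free* if it has no induced copy of $F$. The five-vertex path $P_5$ has been a central case. Lokshtanov, Vatshelle and Villanger [16] showed how to find a largest independent set of a $P_5$-free graph in polynomial time. Ten years later, Agrawal et al. [1] did the same for induced bipartite subgraphs. The latter problem is NP-hard on $P_6$-free graphs [6].

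Much less is known about counting. An optimization algorithm may discard a solution when another is as good, and it may reach one solution in many ways. A counting algorithm can do neither. The first open problem in [1, Section 5] concerns this gap. *Can the induced bipartite subgraphs of a given size in a $P_5$-free graph be counted in polynomial, or at least quasi-polynomial, time?*

A related argument appears in the work of Behera, Husić, Jain, Roughgarden and Seshadhri [3]. In the complement of a $c$-closed graph, few vertices lie outside the neighborhood of any edge. They deduce that a maximal sparse subgraph is either governed by a maximal independent set or pinned down by a few edges and their non-neighborhoods. Hence there are few such subgraphs. We prove a similar bound for the terms of an inclusion–exclusion formula.

### 1.1 Main results

Throughout, $G$ has $n$ vertices. For weights $w:V(G)\to\mathbb Q$, write $w^S=\prod_{v\in S}w(v)$.

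**Theorem 1.** *Given a weighted $P_5$-free graph $G$, the sum of $w^S$ over all sets $S$ that induce a bipartite subgraph can be computed in polynomial time.*

Setting all weights to $\lambda$ and interpolating in $\lambda$ gives the number of solutions of each size. This answers the question of [1]. It also settles the counting problem for every connected forbidden graph.

**Corollary 2.** *Let $F$ be connected. Counting induced bipartite subgraphs of a given size in $F$-free graphs takes polynomial time if $F$ is an induced subgraph of $P_5$. Otherwise it is NP-hard.*

Indeed, any other connected $F$ contains a cycle, a claw or $P_6$. In these cases the optimization problem is already NP-hard [5, 6].

The method extends to more colors. A *partial $\Gamma$-coloring* of $G$ is a homomorphism $f$ from an induced subgraph $G[S]$ to $\Gamma$. Given rational numbers $w(v,c)$, its weight is $\prod_{v\in S}w(v,f(v))$. Zero weights encode lists.

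**Theorem 3.** *For every fixed loopless graph $\Gamma$, the total weight of the partial $\Gamma$-colorings of a $P_5$-free graph can be computed in polynomial time.*

Theorem 1 is not the case $\Gamma=K_2$, because the number of 2-colorings of $G[S]$ depends on its number of components. The exponents in both theorems are large, and we have not tried to reduce them.

Listing maximal solutions cannot give these results.

**Example 4.** The disjoint union of $n/3$ triangles is $P_5$-free and has $3^{n/3}$ maximal induced bipartite subgraphs.

*Organization:* Sections 1.2 and 1.3 outline the proofs and review related work. Section 2 fixes terminology. Section 3 sets up the formula, and Section 4 shows that it is short. Sections 5 and 6 prove Theorems 3 and 1, respectively.

### 1.2 Discussion of results

**A simple case.** For an independent set $W$, let $\mu(W)$ be the sum of $(-1)^{|J|}$ over the independent sets $J$ of $G-N[W]$. Then $\sum_{W\supseteq I}\mu(W)=1$ for every independent set $I$.

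Suppose that $G$ is $2K_2$-free, that $\mu(W)\ne0$, and that $W$ is not maximal. Then $G-N[W]$ has an edge $uv$. The non-neighborhood of this edge is an independent set containing $W$. Cancellation shows that a single vertex dominates the part of it outside $W$, if that part is nonempty. Thus three vertices determine $W$. Maximal independent sets are also few [7], so the formula is short.

In Example 4, every independent set has a nonzero coefficient. To avoid this, we allow certain connected subgraphs, called *pieces*, to play the role of vertices.

**Three steps.** As in [3], the algorithms follow from a structural bound.

1. **Formula:** we define coefficients $\mu(W)$ for sets $W$ whose components are pieces.
2. **Combinatorial bound:** we show that polynomially many coefficients are nonzero, and we list them. Two touching pieces take the place of the edge $uv$.
3. **Evaluation:** we compute each term from a polynomial family of smaller instances.

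**Colorings.** We apply the formula to several independent sets at once. The resulting pieces overlap in clusters of bounded size, which can be evaluated separately.

**Bipartite subgraphs.** A solution has at most one component that is too large to be treated locally. We count that component twice and correct the weight of all the others. One more application of the formula then removes the factor of two.

### 1.3 Further related work

**Optimization.** Hoàng et al. [13] decide $k$-colorability of $P_5$-free graphs in polynomial time. Largest $k$-colorable and $\Gamma$-colorable induced subgraphs were treated in [12] and [15], following [1]. Theorem 3 is a counting counterpart of these results. For recent work on odd cycle transversals in other $F$-free classes, see [9].

**Counting.** Groenland et al. [11] count homomorphisms from $P_t$-free graphs in subexponential time, when any two target vertices have at most one common neighbor. The algorithms of [10, 18] count independent sets of $P_t$-free graphs in quasi-polynomial time. Independent sets are the case $\Gamma=K_1$, which is the first step of our induction.

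**Borrowed tools.** Like [3], we examine the non-neighborhood of an edge. We use Farber's incremental bound on maximal independent sets [7], brambles [19], and nested families in the sense of [8]. The cancellation in Lemma 12 is the standard pivoting argument for independence complexes [4]. The use of modules and nested neighborhoods in $P_5$-free graphs appears in [1, 13].

## 2 Preliminaries and terminology

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. Connectivity and components of a set refer to the subgraph it induces.

Two sets *touch* if they intersect or an edge joins them. Otherwise they are *anticomplete*. Disjoint sets are *complete* if all edges between them are present. A vertex outside $X$ is *mixed* on $X$ if it has both a neighbor and a non-neighbor in $X$.

Two sets, neither containing the other, *overlap* if they intersect and *conflict* if they touch. A family is *nested* if no two members conflict.

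**Lemma 5.** *Let $G$ be $P_5$-free.*

1. *There are no connected sets $X_1,\dots,X_5$ such that $X_a$ touches $X_b$ exactly when $|a-b|\le1$. We call such a sequence a* chain.
2. *Let $D$ and $R$ be connected and anticomplete. A vertex that is mixed on $D$ and has a neighbor in $R$ is complete to $R$.*

*Proof.* In the union of a chain, a vertex at distance $d\le3$ from $X_1$ lies in $X_1\cup\dots\cup X_{d+1}$ and not in $X_5$. So a shortest path from $X_1$ to $X_5$ has at least five vertices.

A vertex mixed on both $D$ and $R$ is mixed on an edge of each. With these edges it induces $P_5$. ∎

**Modules.** A *module* is a nonempty set on which no vertex is mixed. It is *strong* if it overlaps no module. Disjoint modules are complete or anticomplete.

We use Gallai's modular decomposition, which is computable in polynomial time [17]. There are fewer than $2n$ strong modules. A strong module $M$ with $|M|\ge2$ is partitioned by its *children*, the maximal strong modules properly inside it. It has one of three types:

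- *parallel*: the children are its components;
- *series*: the children are its *co-components*, that is, the components in the complement;
- *prime*: every module properly inside $M$ lies in one child.

A connected module $D$ that is not strong is a union of at least two, but not all, children of a series module. We denote that series module by $\widehat D$. Note that $\widehat D\setminus D$ is complete to $D$.

We also use the following fact.

**(M)** *If connected modules $A$ and $B$ conflict, then $A\setminus B$ is complete to $B$.*

Indeed, some vertex of $A\setminus B$ has a neighbor in $B$, so it is complete to $B$. Hence $B\setminus A$ is complete to $A$, and (M) follows.

**Theorem 6** (Bacsó and Tuza [2])**.** *Every connected $P_5$-free graph has a dominating set that induces a clique or $P_3$.*

## 3 Pieces and layouts

In Sections 3 and 4, $H$ is a $P_5$-free graph with vertex set $V$ and at least one edge. We write $H_r=H-N[r]$.

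Fix a maximal family of pairwise touching connected sets, each with at least two vertices. Its members are the *cores*. By maximality, a connected superset of a core is a core. In particular, the union of two cores is a core. A connected set with at least two vertices is either a core or anticomplete to a core, and never both.

**Definition 7.** A set $Y$ is a *zone* with core $R$ if it is anticomplete to $R$ and every vertex mixed on $Y$ has a neighbor in $R$. A *cell* is a nonempty connected zone.

For every core $R$, the set $V\setminus N[R]$ is a zone. So is every module of $H_r$ that is anticomplete to a core containing $r$.

**Lemma 8.** *Let $Y$ be a zone with core $R$, and let $r\in R$.*

1. *Any union of components of $Y$ is a zone with core $R$.*
2. *If $Y'$ is a zone with core $R'$, then $Y\cap Y'$ is a zone with core $R\cup R'$.*
3. *If $Q$ is connected and touches $R$, then $Y\setminus N[Q]$ is a zone with core $R\cup Q$.*
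4. *A vertex mixed on a cell $D$ is complete to every core anticomplete to $D$. Hence $D$ is a module of $H_s$ for every vertex $s$ of such a core. In particular, $D$ is a module of $H[E]$ for every cell $E\supseteq D$.*
5. *All components of $Y$, except at most one, are strong modules of $H_r$.*

*Proof.* A vertex mixed on the set in (1) is mixed on $Y$. In (2), it is mixed on $Y$ or on $Y'$. In (3), it is mixed on $Y$ or lies in $N(Q)$. For (4), apply Lemma 5(2) to the union of the given core and a core of $D$.

For (5), the components are modules of $H_r$ by (1) and (4). Suppose that two of them, $D$ and $D'$, are not strong. Since $\widehat D\subseteq N[D]$ is a module of $H_r$, it is anticomplete to $D'$. By the same argument, $\widehat{D'}$ is anticomplete to $\widehat D$. A vertex of $\widehat D\setminus D$ is therefore mixed on $Y$, so $\widehat D$ touches $R$. Likewise $\widehat{D'}$ touches $R$. Then $D,\widehat D,R,\widehat{D'},D'$ is a chain. ∎

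**Choosing the cores.** Call $(D,r)$ a *candidate* if $D$ is connected, $|D|\ge2$, and $D$ is either a strong module of $H_r$ or the union of two children of a series module of $H_r$. Let $R(D,r)$ be the component of $H-N[D]$ containing $r$.

Scan the candidates. Accept $R(D,r)$ if it has at least two vertices and touches every set accepted before it. Take as cores any maximal family extending the accepted sets. A rejected set cannot be a core, so we know which sets $R(D,r)$ are cores. The algorithm never needs the whole family.

**Definition 9.** A *piece* is a single vertex, or a set $D$ such that $R(D,r)$ is a core for some candidate $(D,r)$. A *layout* is a set all of whose components are pieces.

There are $O(|V|^3)$ pieces, and we can list them. Each is a single vertex or a cell. Every connected strong module of $H_r$ that is anticomplete to a core containing $r$ is a piece.

Call a set *light* if it induces a bipartite graph and none of its components is a core. Independent sets are light.

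**Lemma 10.** *Among the layouts containing a light set $S$, there is a unique smallest one.*

*Proof.* Let $Y$ be a component of $S$. If $|Y|=1$, put $\bar Y=Y$. Otherwise $Y$ is anticomplete to a core, so it lies in a cell. By Lemma 8(1,2), there is a unique smallest cell $\bar Y\supseteq Y$. Let $R$ be a core of $\bar Y$, and let $r\in R$.

We first show that $\bar Y$ is a piece. This is clear if it is strong in $H_r$. Otherwise it is a union of children of a series module. Every connected module of $H_r$ inside $\bar Y$ is a cell, so minimality forces $Y$ to meet all of these children. Since $Y$ has no triangle, there are exactly two of them.

Next, $N(\bar Y)\subseteq N(Y)$. A vertex $x\in N(\bar Y)$ with no neighbor in $Y$ would be mixed on $\bar Y$, and would therefore touch $R$. By Lemma 8(3), the set $\bar Y\setminus N[x]$ would contain a smaller cell around $Y$.

It follows that any other component $Y'$ of $S$ lies inside $\bar Y$ or is anticomplete to it. In the first case $\bar Y'\subseteq\bar Y$. If neither $Y'\subseteq\bar Y$ nor $Y\subseteq\bar Y'$, then $\bar Y'$ avoids $N(Y)\supseteq N(\bar Y)$, and so $\bar Y'$ is anticomplete to $\bar Y$.

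Thus the union of the sets $\bar Y$ is a layout. It lies in every layout containing $S$. ∎

**The coefficients.** Order the pieces as $P_1,\dots,P_m$ by non-increasing size. An *$i$-layout* is a layout whose components are among $P_1,\dots,P_i$.

A set $X$ is *closed* for $W$ if $N(X)\cap W=\emptyset$. Each component of $W$ then lies inside $X$ or is anticomplete to it. For an $i$-layout $W$, let $\mathcal U_i(W)$ consist of the closed pieces among $P_1,\dots,P_i$ that are not components of $W$. Define

$$\mu_i(W)=\sum_{\mathcal N\subseteq\,\mathcal U_i(W)\text{ nested}}(-1)^{|\mathcal N|},\qquad \mu=\mu_m .$$

**Lemma 11.** *If $S$ is a layout or a light set, then $\sum_{W\supseteq S}\mu(W)=1$, where $W$ ranges over layouts.*

*Proof.* By Lemma 10, we may assume that $S$ is a layout. The sum counts pairs $(W,\mathcal N)$ with sign $(-1)^{|\mathcal N|}$.

Let $\mathcal A$ consist of the members of $\mathcal N$ and the components of $W$, omitting the components of $S$. No member of $\mathcal N$ is omitted, because a closed connected subset of $W$ is a component of $W$. Hence $\mathcal A$ is empty only for the pair $(S,\emptyset)$.

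For any other pair, let $D$ be the last member of $\mathcal A$ in our order. No member of $\mathcal A$ lies properly inside $D$. We make one of two moves.

- If $D$ is a component of $W$, replace $W$ by $(W\setminus D)\cup(S\cap D)$ and add $D$ to $\mathcal N$.
- If $D\in\mathcal N$, replace $W$ by $W\cup D$ and remove $D$ from $\mathcal N$.

In the second case, the components of $W$ inside $D$ are components of $S$, so $W\cap D=S\cap D$. Both moves give valid pairs, preserve $\mathcal A$ and change the sign. They are inverse to each other, so only $(S,\emptyset)$ survives. ∎

## 4 A short inclusion–exclusion formula

The *basic sets* are $\emptyset$, $V$, the pieces, and the strong modules of the graphs $H_r$. We allow the following operations on vertex sets:

- union, intersection, difference and $N(\cdot)$;
- taking one component;
- *filtering*: given $A$, $B$ and $i$, taking the union of those components of $A$ that are among $P_1,\dots,P_i$ and are disjoint from $B$.

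A set is *derived* from some given sets if it is obtained from them and from basic sets by a number of operations bounded by an absolute constant. Each operation offers polynomially many choices. So for any fixed bound, the sets derived from basic sets alone can be listed in polynomial time.

**Combinatorial bound.** In Lemmas 12–15, $W$ is an $i$-layout with $\mu_i(W)\neq0$. We write $\mathcal U=\mathcal U_i(W)$, and "closed" means closed for $W$.

Unions, intersections and components of closed sets are closed. If $Y$ and $Q$ are closed, so is $Y\setminus N[Q]$.

**Lemma 12.** *For every nested $\mathcal T\subseteq\mathcal U$, there is a nested $\mathcal N\subseteq\mathcal U$ such that each member of $\mathcal T$ conflicts with a member of $\mathcal N$.*

*Proof.* Group the terms of $\mu_i(W)$ by $\mathcal N\setminus\mathcal T$. Suppose that some $T\in\mathcal T$ conflicts with no member of this common part. Then adding or removing $T$ cancels the group. Since $\mu_i(W)\ne0$, some group does not cancel. ∎

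The next lemma shows that two members of $\mathcal N$ suffice.

**Lemma 13.** *Let $R$ be connected. Let $\mathcal T\subseteq\mathcal U$ be a nonempty family of sets anticomplete to each other and to $R$. Suppose that every member of $\mathcal U$ that conflicts with a member of $\mathcal T$ touches $R$. Then there are $Q_1,Q_2\in\mathcal U$, both touching $R$, such that every member of $\mathcal T$ meets $N(Q_1)\cup N(Q_2)$.*

*Proof.* Take $\mathcal N$ from Lemma 12. For each $T\in\mathcal T$, choose $Q_T\in\mathcal N$ in conflict with $T$.

We claim that for every nonempty $\mathcal T'\subseteq\mathcal T$, some $Q_T$ with $T\in\mathcal T'$ touches all members of $\mathcal T'$. The maximal sets among these $Q_T$ are pairwise anticomplete, and together they touch all of $\mathcal T'$. Suppose that two of them, $Q$ and $Q'$, touch incomparable subfamilies. Take $T$ touching $Q$ but not $Q'$, and $T'$ touching $Q'$ but not $Q$. Then $T,Q,R,Q',T'$ is a chain. So the subfamilies are ordered by inclusion, and the claim follows.

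Apply the claim to $\mathcal T$ to obtain $Q_1$. Every member not contained in $Q_1$ meets $N(Q_1)$. Let $\mathcal T'$ be the family of members contained in $Q_1$. If it is empty, take $Q_2=Q_1$.

Otherwise the claim gives $Q_2=Q_{T_0}$ with $T_0\in\mathcal T'$. Since $\mathcal N$ is nested, $Q_2\subseteq Q_1$. By Lemma 8(4), both $T_0$ and $Q_2$ are modules of $H[Q_1]$. By (M), the set $Q_2\setminus T_0$ is complete to $T_0$. Hence $Q_2$ contains no member of $\mathcal T$, and every member of $\mathcal T'$ meets $N(Q_2)$. ∎

In [3], the non-neighborhood of an edge can be searched exhaustively because it is small. The following lemma plays a similar role here.

**Lemma 14.** *If $Y$ is a closed zone, then $W\cap Y$ is derived from $Y$.*

*Proof.* Let $R$ be a core of $Y$, and fix $r\in R$. In this proof, "strong" refers to $H_r$. Call $T\subseteq Y$ *split* if it is a closed connected strong module that meets $W$ but is not a component of $W$. A split set is a piece that properly contains a component of $W$. It therefore belongs to $\mathcal U$.

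*Step 1: removing split sets.* Skip this step if there are none. The minimal split sets are disjoint modules of $H_r$. They are pairwise anticomplete, because they are closed and meet $W$.

Suppose that $Q\in\mathcal U$ conflicts with a split set $T$ and is anticomplete to $R$. Then $Q$ is a module of $H_r$. As $T$ is strong, $Q$ is disjoint from $T$ and complete to it. This contradicts the closedness of $Q$.

So Lemma 13 applies to the minimal split sets and gives $Q_1,Q_2$. Replace $Y$ by the two sets $Y\cap Q_1$ and $Y\setminus N[Q_1]$, and divide each of them in the same way by $Q_2$. By Lemma 8, we obtain at most four closed zones, each with a core containing $R$. (If $Q_j$ is a single vertex, the intersection with it is empty.)

These zones cover $W\cap Y$. They avoid $N(Q_1)\cup N(Q_2)$, so they contain no split set. We treat each of them separately.

*Step 2: making all components strong.* By Lemma 8(5), such a zone has at most one component $D$ that is not strong. Remove $D$ and consider it on its own.

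If $W$ meets two co-components of $D$, then $W\cap D$ is connected. It is then a component of $W$, and so a basic set. Otherwise $W\cap D$ lies in one co-component $C$. The set $C$ is basic and is a closed zone with the same core. All its components are strong.

*Step 3: selecting components.* We are left with closed zones $Y'$ that have only strong components and contain no split set. Each has a core $R'$ containing $r$. Every component of $Y'$ is either a component of $W$ or disjoint from $W$. We may assume that $W\cap Y'\ne\emptyset$.

Let $\mathcal T$ consist of the components of $Y'$ that are among $P_1,\dots,P_i$ and are disjoint from $W$. If $\mathcal T$ is empty, filtering $Y'$ with $B=\emptyset$ gives $W\cap Y'$.

Otherwise, suppose that $Q\in\mathcal U$ conflicts with $T\in\mathcal T$ and is anticomplete to $R'$. As in Step 1, $Q$ is complete to $T$, so it lies outside $Y'$. No vertex of $Q$ is mixed on $Y'$, so $Q$ is complete to $Y'$. This contradicts the closedness of $Q$.

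Lemma 13 therefore gives two closed pieces $Q_1',Q_2'$. Every member of $\mathcal T$ meets $B=N(Q_1')\cup N(Q_2')$, and no component of $W$ does. Filtering $Y'$ with this $B$ gives $W\cap Y'$. ∎

**Lemma 15.** *Let $X_0$ be a closed connected set with at least two vertices that lies in no closed piece. Then $W$ is derived from $X_0$ and $W\cap X_0$.*

*Proof.* If $X_0$ is a core, then $V\setminus N[X_0]$ is a closed zone containing $W\setminus X_0$, and Lemma 14 finishes the proof.

Otherwise, consider the closed connected supersets of $X_0$ that are not cores and that either equal $X_0$ or are unions of at most two basic sets. Choose a maximal such set $X$.

Some component $R$ of $H-N[X]$ is a core. It is closed, because $N(R)\subseteq N(X)$. Put $O=V\setminus N[R]$. By Lemma 14, the set $W\cap O$ is derived from $X$. If $W\cap R=\emptyset$, we are done.

Take $r\in W\cap R$, and let $P$ be the component of $W$ containing $r$. Let $D$ be the component of $O$ containing $X$. It is a closed module of $H_r$. It is not strong, since it would then be a closed piece containing $X_0$. So $\widehat D\supsetneq D$.

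As $\widehat D\setminus D$ is complete to $D$, we have $W\cap\widehat D=W\cap O\cap\widehat D$. A vertex of $N(\widehat D)\setminus N[r]$ is complete to $D$, so it is not in $W$. Hence $W\cap N(\widehat D)\subseteq P$.

Let $X'=\widehat D\cup P$ if $P$ touches $\widehat D$, and let $X'=\widehat D$ otherwise. This set is closed, connected and larger than $X$. By the choice of $X$, it is a core. We have derived both $X'$ and $W\cap X'$, so the first paragraph applies. ∎

**Enumeration.** We can now list the terms of the formula.

**Theorem 16.** *All layouts $W$ with $\mu(W)\ne0$, together with their coefficients, can be listed in polynomial time.*

*Proof.* Let $\mathcal D$ be the family of sets derived from basic sets, with a bound on the number of operations large enough for the two arguments below. Call an $i$-layout *$i$-saturated* if $\mathcal U_i(W)=\emptyset$. Such a layout has $\mu_i(W)=1$.

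*Layouts that are not saturated.* Suppose that $\mu(W)\ne0$ and $\mathcal U_m(W)\neq\emptyset$. Choose an inclusion-maximal $E\in\mathcal U_m(W)$. By Lemma 12, it conflicts with some $E'\in\mathcal U_m(W)$.

The set $X_0=E\cup E'$ is closed and connected. By the maximality of $E$, it lies in no closed piece. Each of $E$ and $E'$ is a closed zone or a single vertex outside $W$. Lemma 14 derives $W\cap X_0$, and Lemma 15 gives $W\in\mathcal D$.

*Saturated layouts.* Let $\mathcal S_i$ be the family of $i$-saturated layouts, so that $\mathcal S_0=\{\emptyset\}$. Take $W\in\mathcal S_i$. If $P_i$ is not a component of $W$, then $W\in\mathcal S_{i-1}$. Otherwise put $W'=W\setminus P_i$. We claim that $W'\in\mathcal S_{i-1}$ or $W\in\mathcal D$.

Suppose that $E\in\mathcal U_{i-1}(W')$. As $W$ is saturated, $E$ is not closed for $W$. So $P_i$ meets $N(E)$. The set $X_0=E\cup P_i$ is connected, is closed for $W$, and properly contains $P_i$. A closed piece containing $X_0$ would belong to $\mathcal U_i(W)$, so there is none.

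Put $Y=E\setminus N[P_i]$. This set is closed for $W$, and $W\cap X_0=P_i\cup(W\cap Y)$. If $Y\ne\emptyset$, then a vertex of $P_i\cap N(E)$ is mixed on the cell $E$. Hence $P_i$ touches a core of $E$, and $Y$ is a zone by Lemma 8(3). Lemmas 14 and 15 give $W\in\mathcal D$, which proves the claim.

If $P_i$ is anticomplete to $W'\in\mathcal S_{i-1}$, then $W'\notin\mathcal S_i$. Each member of $\mathcal S_{i-1}$ thus accounts for at most one member of $\mathcal S_i$, and

$$|\mathcal S_i|\le|\mathcal S_{i-1}|+|\mathcal D|.$$

We compute $\mathcal S_i$ by testing the members of $\mathcal D$ and the sets $W'$ and $W'\cup P_i$ for $W'\in\mathcal S_{i-1}$.

*Coefficients.* The layouts in $\mathcal S_m\cup\mathcal D$ include all those with nonzero coefficients. Process them by decreasing size. Lemma 11 gives $\mu(W)=1-\sum_{W'\supsetneq W}\mu(W')$. Since $|\mu(W)|\le2^m$, these integers have polynomial length. ∎

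## 5 Partial colorings

We solve a more general problem. Fix $k$, and give each vertex $v$ a *table* $t_v:2^{[k]}\to\mathbb Q$. The weight of a tuple $(I_1,\dots,I_k)$ of independent sets is

$$\prod_v t_v(\{j:v\in I_j\}).$$

The *profile* of a vertex set $U$ is the table $t_U$ defined as follows. The value $t_U(J)$ is the total weight of the tuples in $G[U]$ whose nonempty members are exactly the $I_j$ with $j\in J$.

A module can be replaced by one of its vertices, with its profile as the new table. If $U$ and $U'$ are anticomplete, then

$$t_{U\cup U'}(J)=\sum_{J_1\cup J_2=J}t_U(J_1)\,t_{U'}(J_2).$$

If they are complete, the same formula holds with the added condition $J_1\cap J_2=\emptyset$.

**Theorem 17.** *For every fixed $k$, the profile of a $P_5$-free graph can be computed in polynomial time.*

**Subproblems.** Let $\mathcal M$ consist of the strong modules of $G$ and of the graphs $G-N[q]$ for $q\in V(G)$. We process these $O(n^2)$ sets by increasing size.

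For a prime module $M$, let $H$ be its *quotient*, the subgraph induced by one vertex from each child. For $U\subseteq V(H)$, let $U^+$ be the union of the corresponding children. Cores, cells and layouts now refer to $H$.

**Lemma 18.** *If $D$ is a single vertex or a cell of $H$, then $D^+$ is a member of $\mathcal M$ smaller than $M$, or a union of pairwise complete such members.*

*Proof.* Assume that $|D|\ge2$, and let $R$ be a core of $D$. We show that every vertex $x$ mixed on $D^+$ is complete to $R^+$. Then $D^+$ is a connected module of $G-N[r]$ for any $r\in R^+$, and the lemma follows.

For $x\in M$, this is Lemma 8(4). Otherwise $x$ is mixed on $M$. Then $M$ is a module of some $G-N[q]$, and $x\in N(q)$. By Lemma 5(2), it suffices to show that $x$ has a neighbor in $R^+$.

Suppose that it has none, and let $C$ be the component of $M\setminus N(x)$ containing $R^+$. A vertex $z\in M$ mixed on $C$ would be adjacent to $x$. Then $q$, $x$, $z$ and an edge of $C$ would induce $P_5$. So $C$ is a module properly inside $M$. It meets two children, which contradicts primality. ∎

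**Overlapping layouts.** We next describe how several layouts interact.

**Lemma 19.** *Let $W_1,\dots,W_k$ be layouts. Let $D$ be a component of $W_j$ and $E$ a component of $W_l$.*

1. *Each component of $D\cap E$ is a module of both $H[D]$ and $H[E]$. Each component of $\bigcap_hW_h$ is a single vertex or a cell, and it is a module of every $H[W_h]$.*
2. *The set $E$ overlaps at most one component of $W_j$.*
3. *For non-adjacent $x,x'\in D\setminus E$, the neighborhoods of $x$ and $x'$ in $D\cap E$ are comparable by inclusion.*

*Proof.* Part (1) follows from Lemma 8(1,2,4). For the other parts we may assume that $|E|\ge2$. Let $R$ be a core of $E$.

Suppose that $E$ overlaps $D_1$ and $D_2$, and take $y_a\in D_a\cap E$ for $a=1,2$. Each $D_a$ has a vertex in $N(E)$. This vertex is non-adjacent to $y_{3-a}$, so it is mixed on $E$ and has a neighbor in $R$. Then $\{y_1\},D_1,R,D_2,\{y_2\}$ is a chain.

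If (3) fails, then by (1) there are components $Y,Y'$ of $D\cap E$ such that $Y$ touches only $x$ and $Y'$ touches only $x'$. Both vertices are mixed on $E$. Then $Y,\{x\},R,\{x'\},Y'$ is a chain. ∎

Let $\mathcal E$ consist of the inclusion-maximal sets among all components of $W_1,\dots,W_k$. Label each member by one index $j$ for which it is a component of $W_j$. A *cluster* is a component of the intersection graph of $\mathcal E$.

**Lemma 20.** *The number of members of a cluster is bounded in terms of $k$.*

*Proof.* Let $\mathcal C\subseteq\mathcal E$ use at most $s$ labels and have a connected intersection graph. We show by induction that $|\mathcal C|\le c_s$, where $c_1=1$ and $c_s=\max(s,3)(1+2s\,c_{s-1})$.

Consider the graph on $\mathcal C$ in which touching members are adjacent. It is connected, it is $P_5$-free by Lemma 5(1), and the labels color it properly. By Theorem 6, it is dominated by at most $\max(s,3)$ members.

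Fix a member $Q$, and let $\mathcal A$ consist of the other members touching $Q$. They use at most $s-1$ labels. Each component of the intersection graph of $\mathcal A$ contains a member that either intersects $Q$ or has a vertex outside $N[Q]$.

By Lemma 19(2), at most one member of each label intersects $Q$. Suppose that two members $E,E'\in\mathcal A$ with the same label had vertices $y,y'$ outside $N[Q]$. Then $\{y\},E,Q,E',\{y'\}$ would be a chain. So there are at most $2s$ components, and $|\mathcal A|\le2s\,c_{s-1}$. ∎

**Lemma 21.** *Assume Theorem 17 for $k-1$. Let $W_1,\dots,W_k$ be layouts, and let $U\subseteq V(H)$ be such that $U\cap\bigcap_jW_j$ is independent. For any tables on $U$, the total weight of the tuples in $H[U]$ with $I_j\subseteq W_j$ for all $j$ can be computed in polynomial time.*

*Proof.* We restrict all vertex sets to $U$. Every component of every $W_j$ lies in the union of one cluster, and these unions are disjoint. So the sum factors over the clusters, and each vertex outside all of them contributes $t_v(\emptyset)$.

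Fix a cluster. Call the regions of its Venn diagram *atoms*. By Lemma 20, their number is bounded.

*Separating the atoms.* Consider an edge of $H[W_j]$ between different atoms. For some member $E$ of the cluster, it joins $D\setminus E$ to $D\cap E$. Here $D$ is the unique component of $W_j$ overlapping $E$.

For each such pair $(j,E)$ and each atom $\Lambda$ outside $E$, order $D\cap\Lambda$ by non-increasing number of neighbors in $D\cap E$. Branch on the first vertex $x$ of $I_j$ in this order, or on there being none. Suppose that $I_j\cap\Lambda$ is independent. By Lemma 19(3), there is no edge between $I_j\cap D\cap\Lambda$ and $I_j\cap D\cap E$ if and only if $I_j$ avoids $N(x)\cap D\cap E$.

There are polynomially many branches, and they partition the tuples. Within a branch, all constraints between atoms become requirements that individual vertices be in or out of $I_j$. We enforce these requirements, and the conditions $I_j\subseteq W_j$, by setting table entries to zero. The sum then factors over the atoms.

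*Evaluating an atom.* An atom $\Lambda$ lies in some member $E$. By Lemma 19(1), each set $W_j\cap\Lambda$ is a union of pairwise anticomplete modules of $H[\Lambda]$. We compute the profiles of the strong modules of $H[\Lambda]$ from the bottom up. Parallel and series modules are handled by the formulas above.

A prime module $L$ contains an edge, so $L\not\subseteq W_j$ for some $j$. Each of the modules forming $W_j\cap\Lambda$ is then disjoint from $L$ or inside one child of $L$. Hence the children meeting $W_j$ are pairwise anticomplete, and the independence of $I_j$ imposes no constraint on the quotient of $L$.

We can therefore eliminate $j$. Replacing each table by $t(J)+t(J\cup\{j\})$, for $J\not\ni j$, sums over all choices of $I_j$. Keeping only $t(J)$ forces $I_j=\emptyset$. Two calls to the algorithm for $k-1$ give the profile of $L$. ∎

*Proof of Theorem 17.* We use induction on $k$, and the case $k=0$ is trivial. We compute the profile of every $M\in\mathcal M$. Only prime modules need attention.

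Give each vertex of the quotient $H$ the profile of its child. It suffices to compute total weights. The profile follows by forcing selected sets $I_j$ to be empty and applying inclusion–exclusion.

Apply Lemma 11 to each $I_j$. The total weight becomes

$$\sum_{W_1,\dots,W_k}\mu(W_1)\cdots\mu(W_k)\,Z(W_1,\dots,W_k),$$

where $Z(W_1,\dots,W_k)$ is the total weight of the tuples with $I_j\subseteq W_j$ for all $j$. By Theorem 16, we can list the polynomially many terms with nonzero coefficients.

Fix one term. By Lemma 19(1), each component $Y$ of $\bigcap_jW_j$ is a module of every $H[W_j]$. By Lemma 18, its profile is already available. Replace each $Y$ by one vertex carrying that profile, and apply Lemma 21.

Every stored profile entry is a sum of at most $2^{kn}$ products of input entries, with at most $n$ factors each. The recursion on $k$ has constant depth. Thus all numbers have polynomial length. ∎

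*Proof of Theorem 3.* Use one independent set for each pair $\{c,c'\}$ of non-adjacent vertices of $\Gamma$, allowing $c=c'$. Let $J_c$ be the set of pairs containing $c$. These sets are distinct and nonempty, because $\Gamma$ has no loops.

Put $t_v(\emptyset)=1$ and $t_v(J_c)=w(v,c)$, and set all other entries to zero. A tuple with nonzero weight assigns at most one color to each vertex. Its members are independent exactly when this assignment is a partial $\Gamma$-coloring. Theorem 17 now applies. ∎

## 6 Bipartite subgraphs

For $U\subseteq V(G)$, let $Z(U)$ be the sum of $w^S$ over the independent sets $S\subseteq U$. Let $B(U)$ be the corresponding sum over the sets that induce bipartite graphs. Theorem 17 computes any value $Z(U)$.

*Proof of Theorem 1.* We compute $B(M)$ for all $M\in\mathcal M$ by increasing size. The function $B$ is multiplicative over anticomplete sets. For pairwise complete sets $M_a$, we have

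$$B\Big(\bigcup_aM_a\Big)=1+\sum_a\big(B(M_a)-1\big)+\sum_{a<b}\big(Z(M_a)-1\big)\big(Z(M_b)-1\big).$$

So let $M$ be prime, with quotient $H$. By Lemma 18, we know $B(D^+)$ whenever $D$ is a single vertex or a cell of $H$.

*Weights on the quotient.* For a vertex $v$ of $H$, put $\alpha_v=Z(\{v\}^+)-1$ and $\beta_v=B(\{v\}^+)-1$. For a connected bipartite set $Y$ in $H$, define $\omega(Y)=\beta_v$ if $Y=\{v\}$, and $\omega(Y)=\alpha^Y$ otherwise. Extend $\omega$ multiplicatively over components.

If a bipartite set in $G$ meets two adjacent children, its intersection with each of them is independent. It follows that, for $U\subseteq V(H)$,

$$B(U^+)=\sum_{S\subseteq U\text{ bipartite}}\omega(S).$$

Cores touch each other, so at most one component of $S$ is a core. Write $B(M)=B_0+B_1$, where $B_0$ counts the light sets and $B_1$ counts the rest.

*Light sets.* No layout contains a core. Lemma 11 therefore gives

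$$B_0=\sum_W\mu(W)\prod_{D\text{ component of }W}B(D^+),$$

which we can evaluate by Theorem 16.

*Counting the core twice.* Consider triples $(A,A',L)$ of disjoint subsets of $V(H)$. We require that $A$ and $A'$ be independent, and that $L$ be light and anticomplete to $A\cup A'$. Give such a triple the weight

$$\alpha^A\,\alpha^{A'}\prod_{Y\text{ component of }L}\big(\omega(Y)-2\alpha^Y\big),$$

and let $T$ be the total weight.

Fix the bipartite set $S=A\cup A'\cup L$. Each component $Y$ of $S$ can be divided between $A$ and $A'$ in exactly two ways. If $Y$ is not a core, it can also be placed in $L$, so it contributes $\omega(Y)$ in total. If $Y$ is a core, it contributes $2\omega(Y)$. Hence

$$T=B_0+2B_1,\qquad\text{and so}\qquad B(M)=\frac{B_0+T}{2}.$$

*Evaluating $T$.* Both $A\cup L$ and $A'\cup L$ are light. Applying Lemma 11 to each of them gives

$$T=\sum_{W_1,W_2}\mu(W_1)\mu(W_2)\,T(W_1,W_2).$$

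Here $T(W_1,W_2)$ counts the triples with $A\cup L\subseteq W_1$ and $A'\cup L\subseteq W_2$. In particular, $L\subseteq W_1\cap W_2$.

Let $Y$ be a component of $W_1\cap W_2$. It is a module of both $H[W_1]$ and $H[W_2]$. So the part of a triple inside $Y$ affects the rest only through two facts: whether $A\cup L$ meets $Y$, and whether $A'\cup L$ meets $Y$.

Since $Y$ contains no core, the triples inside $Y$ have total weight $B(Y^+)$. We may therefore replace $Y$ by a single vertex with the table

$$t(\emptyset)=1,\qquad t(\{1\})=t(\{2\})=Z(Y^+)-1,\qquad t(\{1,2\})=B(Y^+)-2Z(Y^+)+1 .$$

Give every vertex $v$ outside $W_1\cap W_2$ the entries $t_v(\emptyset)=1$ and $t_v(\{1\})=t_v(\{2\})=\alpha_v$, with $t_v(\{1,2\})=0$.

After these replacements, $T(W_1,W_2)$ is the total weight of the pairs of independent sets $I_1\subseteq W_1$ and $I_2\subseteq W_2$. Lemma 21 with $k=2$ computes it in polynomial time. This gives $B(M)$ for every $M\in\mathcal M$, including $M=V(G)$. ∎
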